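# Regularized boundary integral equations with polylogarithmic condition numbers for high-frequency 2D elastodynamics in domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct regularized combined field integral equations (CFIER) for the scattering of time-harmonic elastic waves by rigid, traction-free and penetrable planar bodies bounded by finitely many segments and circular arcs. The regularizer is a sum of $O(\log\omega)$ windowed Fourier multipliers whose complex frequency shift is graded towards the corners. For every such body and every frequency $\omega\ge3$, the condition number in an explicit norm is at most $C\log^2\omega$ times the normalized cut-off resolvent norm of the scattering problem. We also prove that outside a traction-free convex polygon this resolvent norm is $O(\log^2\omega)$, so corners remove the strong trapping of Rayleigh waves. Consequently, conjugate gradients need only polylogarithmically many iterations for rigid star-shaped obstacles, stiff star-shaped inclusions and traction-free convex polygons.

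## 1. Introduction

A regularized combined field equation is obtained by inserting an approximate Dirichlet-to-Neumann (DtN) operator into the representation formula for the scattered field. Complexified square-root approximations were used in this way for acoustics by Antoine and Darbas [3], and were carried over to elastic waves in [7, 12]. Domínguez and Turc [13] treated the Dirichlet, Neumann and transmission problems of planar elastodynamics and proved well posedness at each fixed frequency on smooth curves. The purpose of these formulations is to keep iteration counts small as the frequency increases. The analysis in [13] gives no information on this point, the counts reported there still grow, and nonsmooth boundaries are left for later work.

More is known for the Helmholtz equation with wavenumber $k$, but the condition number bounds that we know of are positive powers of $k$. On star-shaped polygons the classical combined field operator, with the usual coupling, has $L^2$ condition number of exact order $k^{1/2}$ [8]. For a regularized Neumann equation, Galkowski, Marchand and Spence [14] obtain $k^{1/3}$ on smooth strictly convex obstacles and $k^{11/12}\log k$ on smooth nontrapping ones. Chandler-Wilde and Sadeghi [9] obtain $k^2$ for a first kind equation on arbitrary star-shaped compact sets.

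We show that these powers can be replaced by logarithms, for elastic waves and without convexity. Let $\mathfrak r(\omega)$ be the cut-off resolvent norm of the scattering problem, normalized so that the nontrapping estimate reads $\mathfrak r(\omega)\le C$. For each of the three problems, on any boundary made of segments and circular arcs, we construct a CFIER operator $\mathcal A$ with
$$\|\mathcal A\|\le C\log\omega,\qquad \|\mathcal A^{-1}\|\le C\,\mathfrak r(\omega)\log\omega,\qquad \mathfrak r(\omega)\le C\big(1+\|\mathcal A^{-1}\|\log\omega\big)$$
(Theorem 5.1). The equations have the same form as in [13]. The difference is that at distance $\rho$ from the nearest corner, the regularizer uses a complex frequency with imaginary part of order $1/\rho$. The norm depends on $\omega$, but its Gram operator and a uniformly equivalent inverse are explicit, so the bounds yield iteration counts.

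For the traction-free problem, the size of $\mathfrak r$ is itself a question. On smooth boundaries Rayleigh waves are trapped: Stefanov and Vodev [19] proved in three dimensions that they produce resonances approaching the real axis faster than any power. We prove that, in contrast, $\mathfrak r(\omega)\le C\log^2\omega$ outside every convex polygon (Theorem 6.4).

Several ingredients come from earlier work. Local admittances were glued by a quadratic partition of unity in [2]. The coercivity of damped problems is that of Bamberger and Ha Duong [4]. Our corner estimate uses Mourre's differential inequality [18], in an endpoint form related to [15]. Theorem 6.4 relies on a uniqueness theorem of Bonnet-Ben Dhia, Fliss, Hazard and Tonnoir [6].

Section 2 fixes the setting, and Section 3 constructs the regularizer and the norm. Section 4 shows that energy does not concentrate at corners; its model estimate is proved in the Appendix. Section 5 contains the conditioning theorem, and Section 6 the bounds on $\mathfrak r$.

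## 2. Navier equations and layer potentials

### 2.1 The three scattering problems

Let $\Omega_-\subset\mathbb R^2$ be a bounded Lipschitz open set with connected exterior $\Omega_+$. We assume that its boundary $\Gamma$ is a finite union of segments and circular arcs (the *sides*), which meet only at their endpoints (the *vertices*). A full circle is cut into two arcs. The set of vertices is $\mathcal C$, and the unit normal $n$ points into $\Omega_+$.

As in [13], the density is $1$ and the Lamé constants in $\Omega_\pm$ satisfy $\mu_\pm>0$ and $\lambda_\pm+\mu_\pm>0$. We write
$$\sigma(u)=2\mu\,\epsilon(u)+\lambda(\nabla\cdot u)I,\qquad \mathcal Lu=-\nabla\cdot\sigma(u),\qquad Tu=\sigma(u)n,$$
and $\gamma$ for the trace. All function spaces are $\mathbb C^2$-valued. Pairings are antilinear in the second argument.

Fix a disc $B_*=B(0,R)$ containing the $1$-neighbourhood of $\overline{\Omega}_-$. Throughout, $\omega\ge3$. The constants in $\lesssim$ and $\approx$ depend only on $\Gamma$, $R$ and the Lamé constants.

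We treat the three problems together. A *Cauchy pair* $(g,t)$ has components $g_\pm\in H^{1/2}(\Gamma)$ and $t_\pm\in H^{-1/2}(\Gamma)$. In the two impenetrable problems the minus components are absent. The domain $D$, the boundary operator $\mathcal B$, the data space $X$ and the test space $\mathcal V$ are as follows.

| Problem | $D$ | $\mathcal B(g,t)$ | $X$ | $\mathcal V$ |
|---|---|---|---|---|
| rigid | $\Omega_+$ | $g_+$ | $H^{1/2}$ | $H^1_0(\Omega_+)$ |
| traction-free | $\Omega_+$ | $t_+$ | $H^{-1/2}$ | $H^1(\Omega_+)$ |
| penetrable | $\Omega_+\cup\Omega_-$ | $(g_+-g_-,\,t_+-t_-)$ | $H^{1/2}\times H^{-1/2}$ | $H^1(\mathbb R^2)$ |

Given $f\in X$, we seek a field $u$, of class $H^1$ on bounded subsets of $D$ and satisfying the Kupradze radiation condition, with
$$\mathcal Lu=\omega^2u\ \text{ in }D,\qquad \mathcal B(\gamma u,Tu)=f.\tag{2.1}$$
These problems are well posed; see [11, 13, 16] for this and for the standard potential theory used below.

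Set
$$a(u,v)=\int_D\sigma(u):\epsilon(\bar v),\qquad b(u,v)=a(u,v)-\omega^2(u,v),$$
$$\langle t,g\rangle=\langle t_+,g_+\rangle-\langle t_-,g_-\rangle,\qquad Q(g,t)=\operatorname{Im}\langle t,g\rangle,$$
$$\|v\|_{\omega,B}^2=\int_{B\cap D}|\nabla v|^2+\omega^2|v|^2 .$$
We omit $B$ when the integral is over the whole domain. A radiating solution of the Navier equation satisfies, for $v\in H^1(D)$ with bounded support,
$$b(u,v)+\langle Tu,\gamma v\rangle=0,\qquad Q(\gamma u,Tu)\ge0.\tag{2.2}$$
In the inequality, $\Omega_-$ contributes zero and $\Omega_+$ contributes the radiated flux.

Two algebraic facts can be read off the table. First,
$$\mathcal B(\gamma w,t)=0\ \Longrightarrow\ w\in\mathcal V_{\rm loc}\ \text{ and }\ \langle t,\gamma v\rangle=0\ \text{ for all }v\in\mathcal V.\tag{2.3}$$
Second, if $\mathcal B(g,t)=h$, then in the three cases respectively
$$Q(g,t)=\operatorname{Im}\langle t_+,h\rangle,\qquad \operatorname{Im}\langle h,g_+\rangle,\qquad \operatorname{Im}\big(\langle t_+,h_1\rangle+\langle h_2,g_-\rangle\big).\tag{2.4}$$

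For a functional $F$ with bounded support, let $\mathcal GF\in\mathcal V_{\rm loc}$ be the radiating solution of $b(u,v)=F(v)$, where $v\in\mathcal V$ has bounded support. The *normalized cut-off resolvent norm* is
$$\mathfrak r(\omega)=1+\omega\sup\big\{\|\mathcal Gq\|_{L^2(D\cap 2B_*)}:\ q\in L^2(D\cap 2B_*),\ \|q\|=1\big\}.$$
It is bounded on compact frequency intervals.

### 2.2 Layer potentials

Let $k_p=\omega/\sqrt{\lambda+2\mu}$, $k_s=\omega/\sqrt\mu$ and $\phi_{p,s}=\frac i4H_0^{(1)}(k_{p,s}|x|)$. The fundamental solution is
$$\Phi=\mu^{-1}\phi_sI+\omega^{-2}\nabla\nabla^\top(\phi_s-\phi_p).\tag{2.5}$$
The *free problem* is the penetrable problem with equal materials, for which $\mathcal GF=\Phi*F$. The free Helmholtz resolvent, cut off to a fixed disc, has norm $O(k^{m-1})$ from $L^2$ to $H^m$ for $m=0,1,2$ [1]. By (2.5), the free problem therefore has $\mathfrak r\lesssim1$, for any fixed $R$.

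The field $\mathrm{DL}\,g-\mathrm{SL}\,t$ has trace jump $g$ and traction jump $t$ across $\Gamma$ (exterior minus interior). For a Cauchy pair, define
$$\mathcal P(g,t)=\pm(\mathrm{DL}_\pm g_\pm-\mathrm{SL}_\pm t_\pm)\quad\text{in }\Omega_\pm,$$
where the subscripts indicate the material. Somigliana's identity says that $\mathcal P(\gamma u,Tu)=u$ for solutions of (2.1).

**Lemma 2.1.** *Let $u=\mathcal P(g,t)$. Let $U\in H^1(D)$ have bounded support and trace $g$, and put $F(v)=b(U,v)+\langle t,\gamma v\rangle$.*

*(a) In $\Omega_\pm$ we have $u=U-\Phi_\pm*F_\pm$, where $F_\pm(v)=F(1_{\Omega_\pm}v)$.*

*(b) $Q(g,t)\le\operatorname{Im}\big(\langle Tu,g\rangle+\langle t,\gamma u\rangle\big)=\operatorname{Im}F(u)$.*

*Proof.* Consider $\tilde u_\pm=\pm(\mathrm{DL}_\pm g_\pm-\mathrm{SL}_\pm t_\pm)$ on both sides of $\Gamma$. By the jump relations, $1_{\Omega_\pm}U-\tilde u_\pm$ has no trace jump and is a radiating solution of the free problem with source $F_\pm$. This proves (a).

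Again by the jump relations, the pair $(\gamma u-g,\,Tu-t)$ consists of the interior Cauchy data of $\tilde u_+$ and the exterior Cauchy data of $\tilde u_-$. The former carry no flux. The latter carry a nonnegative flux, which enters $Q$ with a minus sign. Hence
$$0\ge Q(\gamma u-g,Tu-t)=Q(\gamma u,Tu)+Q(g,t)-\operatorname{Im}\big(\langle Tu,g\rangle+\langle t,\gamma u\rangle\big).$$
By (2.2), $Q(\gamma u,Tu)\ge0$ and $\operatorname{Im}\langle Tu,g\rangle=-\operatorname{Im}b(u,U)=\operatorname{Im}b(U,u)$. ∎

## 3. Regularized formulations with graded complexification

### 3.1 Windows and model problems

Fix a small $c>0$ depending on $\Gamma$. We take a Whitney cover of $\Gamma$ by discs $B_j=B(x_j,\rho_j)$, $1\le j\le J$, with $x_j\in\Gamma$ and $\rho_j\le1$. The discs are of two kinds:

- *corner windows*, with $x_j\in\mathcal C$ and $\rho_j=c/\omega$;
- *side windows*, with $\rho_j=c\operatorname{dist}(x_j,\mathcal C)$ and $\operatorname{dist}(x_j,\mathcal C)\ge c/(2\omega)$.

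The concentric discs of half the radius cover $\Gamma$. Each $B_j$ meets boundedly many windows, all of comparable radius. Thus
$$J\lesssim\log\omega,\qquad \sum_j\rho_j\lesssim1 .$$
Choose real $\chi_j\in C_c^\infty(B_j)$ with $|\chi_j|\le1$, $|\nabla\chi_j|\lesssim\rho_j^{-1}$, and $\sum_j\chi_j^2=1$ on $\Gamma$. Put
$$\kappa_j=\omega+\frac i{\rho_j},\qquad \varepsilon_j=\frac1{\omega\rho_j},\qquad m_j(v)=\varepsilon_j^{1/2}\|v\|_{\omega,B_j},\qquad m_*(v)=\omega^{-1/2}\|v\|_{\omega,B_*}.$$
Note that $|\kappa_j|\approx\omega$ and $\|\chi_jv\|_\omega\lesssim\|v\|_{\omega,B_j}$.

For a side window, replace $\Gamma$ by the line or circle containing that side. This gives a model domain $D_j$, which agrees with $D$ in $B_j$ when $c$ is small, and a model data space $X_j$. On $D_j$ define
$$b_j(w,v)=\frac{\omega}{\kappa_j}\big(a(w,v)-\kappa_j^2(w,v)\big).$$

For a corner window we use the same form with a straight boundary. Functions on $\Gamma\cap B_j$ are identified with functions on the line by arc length, keeping Cartesian components. Near the vertex $\Gamma$ is a Lipschitz graph $x_2=\varphi(x_1)$, with arc length $s(x_1)$. The identification therefore extends to the bi-Lipschitz map $x\mapsto(s(x_1),x_2-\varphi(x_1))$. We pull the model back by this map, so that again $D_j$ agrees with $D$ in $B_j$.

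The models have two properties:
$$-\operatorname{Im}b_j(w,w)\approx\varepsilon_j\|w\|_\omega^2,\tag{3.1}$$
$$|b(\chi_jw,v)-b_j(w,\chi_jv)|+|b_j(\chi_jw,v)-b(w,\chi_jv)|\lesssim m_j(w)\,m_j(v).\tag{3.2}$$
Property (3.1) follows from Korn's inequality and the identity
$$-\operatorname{Im}b_j(w,w)=\frac\omega{\rho_j}\big(|\kappa_j|^{-2}a(w,w)+\|w\|^2\big).$$
To see (3.2) for a side window, note that $|\omega/\kappa_j-1|\le\varepsilon_j$ and $|\omega\kappa_j-\omega^2|=\varepsilon_j\omega^2$. Moving $\chi_j$ from one argument to the other costs at most
$$C\rho_j^{-1}\int_{B_j\cap D}\big(|w||\nabla v|+|\nabla w||v|\big)\lesssim m_j(w)m_j(v).$$
For a corner window $\varepsilon_j\approx1$, and (3.2) follows from the continuity of the forms.

By (3.1) and the Lax–Milgram lemma, each $h\in X_j$ determines a unique $w\in H^1(D_j)$ and a unique $t$ with
$$b_j(w,v)+\langle t,\gamma v\rangle=0\quad\text{for all }v\in H^1(D_j),\qquad \mathcal B(\gamma w,t)=h.\tag{3.3}$$
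Define $\mathcal R_jh=(\gamma w,t)$, and define a Hermitian operator $M_j:X_j\to X_j'$ by
$$\langle M_jh,h\rangle=|h|_j^2:=Q(\mathcal R_jh)=-\operatorname{Im}b_j(w,w)\approx\varepsilon_j\|w\|_\omega^2.\tag{3.4}$$
For fixed $\omega$, the norm $|\cdot|_j$ is equivalent to the usual norm of $X_j$.

### 3.2 Explicit symbols

The operators $\mathcal R_j$, $M_j$ and $M_j^{-1}$ are matrix Fourier multipliers. Let $Y_\pm$ be the model DtN operators at frequency $\kappa=\kappa_j$, and let $\kappa_p,\kappa_s$ be the corresponding wavenumbers.

On the line $x_2=0$ with $n=(0,1)$, put $\beta_{p,s}=(\xi^2-\kappa_{p,s}^2)^{1/2}$, with positive real part. The decaying solutions in $x_2>0$ are spanned by $(i\xi,-\beta_p)e^{i\xi x_1-\beta_px_2}$ and $(\beta_s,i\xi)e^{i\xi x_1-\beta_sx_2}$. In $x_2<0$ the signs of $\beta_p,\beta_s$ are reversed. Computing tractions gives
$$Y_\pm(\xi)=\begin{bmatrix}\mp d\beta_p& i\xi(2\mu-d)\\ -i\xi(2\mu-d)&\mp d\beta_s\end{bmatrix},\qquad d=\frac{\kappa^2}{\xi^2-\beta_p\beta_s},$$
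with the Lamé constants of $\Omega_\pm$.

On a circle we use polar components. On the mode $e^{im\theta}$, the symbol of $Y_\pm$ is the $2\times2$ matrix that maps trace to traction for the two fields $\nabla(C_m(\kappa_pr)e^{im\theta})$ and $\nabla^\perp(C_m(\kappa_sr)e^{im\theta})$. Here $C_m$ is the Bessel function $J_m$ inside the circle and the Hankel function $H_m^{(1)}$ outside.

With $Z_\pm=(\omega/\kappa)Y_\pm$, the pair $\mathcal R_jh=(g,t)$ is given by $t_\pm=Z_\pm g_\pm$ and, in the three problems respectively,
$$g_+=h,\qquad g_+=Z_+^{-1}h,\qquad g_\pm=(Z_+-Z_-)^{-1}(h_2-Z_\mp h_1).$$
The symbol of $M_j$ is the Hermitian matrix of the form $h\mapsto\operatorname{Im}(t_+\cdot\bar g_+-t_-\cdot\bar g_-)$.

### 3.3 The integral equation and its norm

Define
$$\mathcal R=\sum_j\chi_j\mathcal R_j\chi_j,\qquad M=\sum_j\chi_jM_j\chi_j,\qquad P=\sum_j\chi_jM_j^{-1}\chi_j .$$
We seek the solution of (2.1) in the form $u=\mathcal P\mathcal Rh$. This gives the CFIER
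$$\mathcal Ah:=\mathcal B(\gamma u,Tu)=f.\tag{3.5}$$
In the notation of [13], $\mathcal A$ is respectively
$$\tfrac12I+K-VR^{\rm D},\qquad \tfrac12I-K^\top+WR^{\rm N},\qquad \tfrac12\mathcal I-\mathcal C_-+(\mathcal C_++\mathcal C_-)\mathcal R_+ .$$
Here $R^{\rm D}$, $R^{\rm N}$ and $\mathcal R_+$ are the components $t_+$, $g_+$ and $(g_+,t_+)$ of our $\mathcal R$, and $\mathcal C_\pm$ are the Calderón operators.

Since $\sum_j\chi_j^2=1$ on $\Gamma$, we have $\mathcal B\mathcal R=I$. We equip $X$ with the Hilbert norm
$$\|h\|_X^2:=\langle Mh,h\rangle=\sum_j|\chi_jh|_j^2=Q(\mathcal Rh).\tag{3.6}$$
The last equality follows from (2.4). The next two lemmas relate this norm to fields.

**Lemma 3.1.** *For each $j$, let $(w_j,t_j)$ solve (3.3) with datum $h_j\in X_j$. Put $U=\sum_j\chi_jw_j$ and $t=\sum_j\chi_jt_j$. Then $\mathcal B(\gamma U,t)=\sum_j\chi_jh_j$, and*
$$b(U,v)+\langle t,\gamma v\rangle=\sum_jF_j(v),\qquad |F_j(v)|\lesssim|h_j|_j\,m_j(v).$$
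*Moreover,*
$$m_l(U)\lesssim\sum_{j:\,B_j\cap B_l\ne\emptyset}|h_j|_j,\qquad m_*(U)\lesssim\sum_j|h_j|_j .$$

*Proof.* By (3.3) we may take $F_j(v)=b(\chi_jw_j,v)-b_j(w_j,\chi_jv)$. The estimates follow from (3.2), (3.4), the comparability of neighbouring radii, and $\rho_j\le1$. ∎

For $h_j=\chi_jh$ we call $U$ the *lifting* of $h$. In that case
$$(\gamma U,t)=\mathcal Rh,\qquad \sum_j|h_j|_j\le J^{1/2}\|h\|_X .$$

**Lemma 3.2.** *Suppose that $|b(u,\chi_jv)+\langle t,\gamma\chi_jv\rangle|\le\alpha\,m_j(v)$ for all $v\in H^1(D_j)$. Then*
$$|\chi_j\mathcal B(\gamma u,t)|_j\lesssim m_j(u)+\alpha .$$

*Proof.* Let $(w,t')$ solve (3.3) with datum $\chi_j\mathcal B(\gamma u,t)$, and put $y=\chi_ju-w$. Then $\mathcal B(\gamma y,\chi_jt-t')=0$, so $\langle\chi_jt-t',\gamma y\rangle=0$ by (2.3). Hence
$$b_j(y,y)=\big[b_j(\chi_ju,y)-b(u,\chi_jy)\big]+\big[b(u,\chi_jy)+\langle t,\gamma\chi_jy\rangle\big].$$
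Now (3.1) and (3.2) give $\varepsilon_j^{1/2}\|y\|_\omega\lesssim m_j(u)+\alpha$. The same bound follows for $w$, and we conclude by (3.4). ∎

**Proposition 3.3.** *As Hermitian forms, $M^{-1}\le P\lesssim M^{-1}$, uniformly in $\omega$.*

*Proof.* Apply Lemma 3.2 in every window to the pair $(U,t)$ of Lemma 3.1. By bounded overlap,
$$\Big\|\sum_j\chi_jh_j\Big\|_X^2\lesssim\sum_j|h_j|_j^2 .$$
Given $\varphi\in X'$, take $h_j=M_j^{-1}\chi_j\varphi$. We obtain $\|P\varphi\|_X^2\lesssim\langle\varphi,P\varphi\rangle\le\|\varphi\|_{X'}\|P\varphi\|_X$, which gives the upper bound. For the lower bound, Cauchy–Schwarz gives
$$|\langle\varphi,h\rangle|=\Big|\sum_j\langle\chi_j\varphi,\chi_jh\rangle\Big|\le\langle\varphi,P\varphi\rangle^{1/2}\|h\|_X .\qquad∎$$

## 4. Non-concentration of energy at the corners

For a point $p$ and $\rho\ge1/\omega$, write
$$m_{p,\rho}(v)=(\omega\rho)^{-1/2}\|v\|_{\omega,B(p,\rho)}.$$
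The following estimate is proved in the Appendix. Its essential feature is that the constant does not depend on the two scales.

**Lemma 4.1.** *Near a vertex $p$, the curve $\Gamma$ coincides with a Lipschitz graph $\Gamma_p$ with the following property. Pose any of the three problems with $\Gamma_p$ in place of $\Gamma$. Let $z=\omega^2+i\eta$ with $0<\eta\le\omega$, and let $\rho,\rho'\ge1/\omega$. If $w\in\mathcal V$ satisfies*
$$|a(w,v)-z(w,v)|\le m_{p,\rho}(v)\qquad\text{for all }v\in\mathcal V,$$
*then $m_{p,\rho'}(w)\lesssim1$. The same holds when $\Gamma_p$ is a straight line through $p$.*

**Proposition 4.2.**

*(a) Suppose $u\in\mathcal V_{\rm loc}$ and $|b(u,v)|\le\alpha\,m_*(v)$ for all $v\in\mathcal V$ supported in $B_*$. Then*
$$m_j(u)+m_{p,\rho}(u)\lesssim m_*(u)+\alpha\qquad(1\le j\le J,\quad p\in\mathcal C,\quad 1/\omega\le\rho\le1).$$

*(b) Let $j,l\in\{1,\dots,J,*\}$. If $|F(v)|\le m_l(v)$ for all $v\in\mathcal V$, then $m_j(\mathcal GF)\lesssim\mathfrak r(\omega)$.*

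*Proof.* Fix $r_0\le\frac12$ so that the discs $B(p,2r_0)$, $p\in\mathcal C$, are disjoint and the geometry in each is that of $\Gamma_p$. Let $\zeta_p\in C_c^\infty(B(p,2r_0))$ equal $1$ on $B(p,r_0)$. A window contained in $B(p,r_0)$ satisfies $m_j\lesssim m_{p,\rho}$ for some $\rho\ge1/\omega$ with $\rho\approx\rho_j$. Every other window has $\rho_j\gtrsim1$, so $m_j\lesssim m_*$. With $z=\omega^2+i\omega$ and $b_z=a-z(\cdot,\cdot)$, the calculation behind (3.2) gives
$$|b_z(\zeta_pu,v)-b(u,\zeta_pv)|+|b(\zeta_pu,v)-b_z(u,\zeta_pv)|\lesssim\omega^{-1}\|u\|_{\omega,B(p,2r_0)}\|v\|_{\omega,B(p,2r_0)}.\tag{4.1}$$

(a) By (4.1), $|b_z(\zeta_pu,v)|\lesssim(m_*(u)+\alpha)\,m_{p,1}(v)$ for the problem on $\Gamma_p$. Lemma 4.1 bounds $m_{p,\rho}(\zeta_pu)$ for all $\rho\ge1/\omega$. The remaining windows, and the radii $\rho\ge r_0$, are controlled by $m_*(u)$.

(b) First let $l=*$. Let $w\in\mathcal V$ solve $a(w,v)+\omega^2(w,v)=F(v)$, so that $\|w\|_\omega\lesssim\omega^{-1/2}$. Take $\zeta\in C_c^\infty(2B_*)$ equal to $1$ on $B_*$. Then
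$$\mathcal GF=\zeta w+\mathcal Gq,\qquad q=2\omega^2\zeta w-[\mathcal L,\zeta]w,\qquad \|q\|\lesssim\omega^{1/2}.$$
The definition of $\mathfrak r$ and Caccioppoli's inequality give $m_*(\mathcal GF)\lesssim\mathfrak r$. Part (a) gives the bound for the other $j$.

The only remaining case is $B_l\subset B(p,r_0)$. Let $w$ solve $b_z(w,v)=F(v)$ for the problem on $\Gamma_p$. By Lemma 4.1, $m_j(\zeta_pw)\lesssim1$ for all $j$, including $*$. By (4.1),
$$\mathcal GF=\zeta_pw+\mathcal GF',\qquad |F'(v)|\lesssim m_*(v),$$
and the first case applies to $F'$. ∎

For the free problem, the bound in (b) is $O(1)$, and $B_*$ may be replaced by any fixed larger disc.

## 5. Conditioning and iteration counts

We can now prove the main theorem. Operator norms refer to (3.6).

**Theorem 5.1.** *For each of the three problems, every $\Gamma$ as in Section 2.1 and every $\omega\ge3$, the operator $\mathcal A:X\to X$ is invertible, and*
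$$\|\mathcal A\|\lesssim\log\omega,\qquad \|\mathcal A^{-1}\|\lesssim\mathfrak r(\omega)\log\omega,\qquad \mathfrak r(\omega)\lesssim1+\|\mathcal A^{-1}\|\log\omega .$$
*In particular, $\operatorname{cond}\mathcal A\lesssim\mathfrak r(\omega)\log^2\omega$.*

*Proof.* **The norm of $\mathcal A$.** Let $U$ be the lifting of $h$, let $F=\sum_jF_j$ be its residual from Lemma 3.1, and let $u=\mathcal P\mathcal Rh$. Lemma 2.1(a) and Proposition 4.2(b) for the free problem give
$$m_l(u)\lesssim\sum_j|\chi_jh|_j\le J^{1/2}\|h\|_X,\qquad l\in\{1,\dots,J,*\}.\tag{5.1}$$
By (2.2), Lemma 3.2 applies to $(u,Tu)$ with $\alpha=0$. Hence
$$\|\mathcal Ah\|_X^2\lesssim\sum_{l=1}^Jm_l(u)^2\lesssim J^2\|h\|_X^2 .$$

**An estimate for the scattering problem.** Let $u$ solve (2.1). Let $U'$ be the lifting of $f$, with residual $F'$. The pair $\mathcal Rf-(\gamma u,Tu)$ lies in the kernel of $\mathcal B$. So (2.2) and (2.3) show that $U'-u=\mathcal GF'$. Lemma 3.1 and Proposition 4.2(b) then give
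$$m_l(u)\lesssim\mathfrak r\,J^{1/2}\|f\|_X,\qquad l\in\{1,\dots,J,*\}.\tag{5.2}$$

**A lower bound for $\mathcal A$.** The field $u=\mathcal P\mathcal Rh$ solves (2.1) with $f=\mathcal Ah$. By (3.6), Lemma 2.1(b), Lemma 3.1 and (5.2),
$$\|h\|_X^2=Q(\mathcal Rh)\le\operatorname{Im}F(u)\lesssim\sum_j|\chi_jh|_j\,m_j(u)\lesssim\mathfrak r\,J\,\|h\|_X\|\mathcal Ah\|_X .$$

**Surjectivity.** Fix $\omega$, and let $\mathcal S$ map $f$ to the Cauchy pair of the solution of (2.1). For $0\le s\le1$ put $\mathcal R^s=(1-s)\mathcal R+s\mathcal S$. By Somigliana's identity, the operator (3.5) built from $\mathcal R^s$ is $\mathcal A_s=(1-s)\mathcal A+sI$.

By (2.4), $Q$ is affine on each fibre of $\mathcal B$. Together with (2.2), this gives $Q(\mathcal R^sh)\ge(1-s)\|h\|_X^2$. The Cauchy pair of $\mathcal P\mathcal R^sh$ is $\mathcal S\mathcal A_sh$. So Lemma 2.1(b) yields
$$(1-s)\|h\|_X^2\le C(\omega)\|\mathcal A_sh\|_X\|h\|_X .$$
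Thus every $\mathcal A_s$, including $\mathcal A_1=I$, is injective with closed range. The index is constant along this path of semi-Fredholm operators, so $\mathcal A$ is invertible. The preceding step now bounds $\|\mathcal A^{-1}\|$.

**The bound on $\mathfrak r$.** Let $q\in L^2(D\cap2B_*)$, and put $u^0=\Phi_\pm*(1_{\Omega_\pm}q)$ in $\Omega_\pm$. The free estimates give
$$m_j(u^0)+\omega^{-1/2}\|u^0\|_{\omega,2B_*}\lesssim\omega^{-1/2}\|q\| .$$
Lemma 3.2 applies to $(u^0,Tu^0)$ with $\alpha=\omega^{-1/2}\|q\|$. So $f^0=\mathcal B(\gamma u^0,Tu^0)$ satisfies $\|f^0\|_X\lesssim J^{1/2}\omega^{-1/2}\|q\|$. By uniqueness,
$$\mathcal Gq=u^0-\mathcal P\mathcal R\mathcal A^{-1}f^0 .$$
Using (5.1) with $2B_*$ in place of $B_*$, we get $\|\mathcal Gq\|_{\omega,2B_*}\lesssim(1+J\|\mathcal A^{-1}\|)\|q\|$. ∎

Let $\mathcal A^*$ be the adjoint with respect to the usual boundary pairing. Consider conjugate gradients for
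$$\mathcal A^*M\mathcal Ah=\mathcal A^*Mf,\tag{5.3}$$
with preconditioner $P$ and initial guess $0$. Each step applies $\mathcal A$, $\mathcal A^*$, $M$ and $P$ once. No inner solve is needed.

**Corollary 5.2.** *There is $c_1>0$, independent of $\omega$ and $f$, such that the iterates $h_N$ satisfy*
$$\|f-\mathcal Ah_N\|_X\le2\exp\Big(-\frac{c_1N}{\mathfrak r\log^2\omega}\Big)\|f\|_X .$$
*For an incident plane wave of unit amplitude and $0<\delta\le\frac12$, we have $\omega^{-1}\|u-\mathcal P\mathcal Rh_N\|_{\omega,B_*}\le\delta$ after*
$$N\lesssim\mathfrak r\,\log^2\omega\;\log\frac{\mathfrak r\log\omega}{\delta}$$
*iterations.*

*Proof.* By Proposition 3.3, the spectrum of $P\mathcal A^*M\mathcal A$ lies in $[\|\mathcal A^{-1}\|^{-2},C\|\mathcal A\|^2]$. The energy norm of the error in (5.3) is $\|f-\mathcal Ah_N\|_X$. The first claim is therefore the classical conjugate gradient bound.

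For a plane wave, Lemma 3.2 gives $\|f\|_X^2\lesssim\sum_j\omega\rho_j\lesssim\omega$. Apply (5.2) with $l=*$ to the field $u-\mathcal P\mathcal Rh_N$, whose datum is $f-\mathcal Ah_N$. ∎

**Remark 5.3.** The proofs so far apply unchanged to the Helmholtz equation, with $Y_\pm=\mp(\xi^2-\kappa_j^2)^{1/2}$ on a line. Baskin and Wunsch [5] proved $\mathfrak r\lesssim1$ for the Dirichlet and Neumann problems outside polygonal obstacles that are nontrapping in their sense and have no three collinear vertices. For all these obstacles, the acoustic CFIER has condition number $O(\log^2k)$ in the norm (3.6).

## 6. Resolvent estimates

In this section $\Phi=\Phi_+$, and $u=\mathcal Gq$ with $q\in L^2(D\cap2B_*)$. Put
$$E=\omega^{-1/2}\|u\|_{\omega,6B_*},\qquad s=\omega^{-1/2}\|q\|.$$
Then $\mathfrak r\le1+\sup_qE/s$.

### 6.1 Control of a field by its radiated flux

For a radiating field $w$, let $\mathfrak f(w)^2=\operatorname{Im}\int_{|x|=r}Tw\cdot\bar w$ with $r$ large. Green's identity gives
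$$\mathfrak f(u)^2\le Es.\tag{6.1}$$
For $\theta\in S^1$ put $\Pi_p=\theta\theta^\top$ and $\Pi_s=I-\Pi_p$. For $\psi\in C^\infty(S^1;[0,1])$ define
$$\Phi^\psi(x)=\frac i{4\pi\omega^2}\sum_{\iota\in\{p,s\}}k_\iota^2\int_{S^1}\psi(\theta)\,e^{ik_\iota\theta\cdot x}\,\Pi_\iota\,d\theta .$$

**Lemma 6.1.**

*(a) For every compactly supported distribution $S$ and every disc $B$ of radius $\rho$,*
$$(\omega\rho)^{-1/2}\|\Phi^\psi*S\|_{\omega,B}\lesssim\mathfrak f(\Phi*S).$$

*(b) Let $\Theta\subset S^1$ be a closed arc of length less than $\pi$, and let $\psi=1$ near $\Theta$ and $\psi=0$ near $-\Theta$. If $x/|x|\in\Theta$ and $\omega|x|\gtrsim1$, then for all $\alpha$ and $N$,*
$$|\partial^\alpha(\Phi-\Phi^\psi)(x)|\le C_{\alpha,N,\psi}\,\omega^{|\alpha|}(\omega|x|)^{-N}.$$

*Proof.* (a) For smooth $S$, Green's identity gives $\mathfrak f(\Phi*S)^2=((\operatorname{Im}\Phi)*S,S)$. By (2.5) this is
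$$\mathfrak f(\Phi*S)^2=\frac1{8\pi\omega^2}\sum_\iota k_\iota^2\int_{S^1}|\Pi_\iota\widehat S(k_\iota\theta)|^2d\theta .$$
The formula extends to distributions by mollification. In particular, $\mathfrak f$ is a seminorm. Splitting $S^1$ into four arcs and using Plancherel's theorem on lines gives
$$\int_B\Big|\int_{S^1}e^{ik\theta\cdot x}g(\theta)\,d\theta\Big|^2dx\lesssim\frac\rho k\|g\|^2_{L^2(S^1)} .$$
Apply this to $\Phi^\psi*S$ and to its gradient.

(b) Let $I_\psi(x)=\frac i{4\pi}\int\psi\,e^{ik\theta\cdot x}d\theta$. For $x/|x|$ near $\Theta$, stationary phase gives complete expansions of $I_\psi$ and $I_{1-\psi}$, with phases $e^{ik|x|}$ and $e^{-ik|x|}$ respectively. Their sum is $\frac i4(H_0^{(1)}+H_0^{(2)})(k|x|)$. By uniqueness of such expansions,
$$I_\psi(x)-\tfrac i4H_0^{(1)}(k|x|)=O\big((k|x|)^{-N}\big).$$
The difference solves the Helmholtz equation, so interior estimates bound its derivatives. Now use (2.5). ∎

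**Lemma 6.2.** *We have $\omega^{-1/2}\|u\|_{\omega,\,6B_*\setminus4B_*}\lesssim(Es)^{1/2}+E/\omega$.*

*Proof.* Let $\zeta$ be smooth, zero on $2B_*$ and one outside $3B_*$. Then $\zeta u=\Phi*S$, where $S=[\mathcal L,\zeta]u$ is supported in $3\overline B_*$ and $\|S\|\lesssim\omega^{1/2}E$.

Cover the annulus by finitely many closed discs disjoint from $3\overline B_*$. For $x$ in one such disc and $y\in3\overline B_*$, the directions of $x-y$ lie in an arc of length less than $\pi$. On that disc, write $u=\Phi^\psi*S+(\Phi-\Phi^\psi)*S$, and apply Lemma 6.1 with $N=2$ together with (6.1). ∎

### 6.2 Rigid and penetrable star-shaped bodies

The next result is a dilation estimate of Morawetz type. See [17] for acoustic transmission and [10] for elastic waves in truncated domains. We include a proof for the exact radiation condition.

**Proposition 6.3.** *Let $\Omega_-$ be star-shaped. Then $\mathfrak r\lesssim1$ for the rigid problem. The same holds for the penetrable problem if $\mu_-\ge\mu_+$ and $\lambda_-+\mu_-\ge\lambda_++\mu_+$.*

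*Proof.* Let $w=\zeta u$, where $\zeta\in C_c^\infty(6B_*)$ equals $1$ on $5B_*$. Then $b(w,v)=(q_1,v)$ on $\mathcal V$, and by Lemma 6.2,
$$\omega^{-1/2}\|q_1\|\lesssim s+(Es)^{1/2}+E/\omega .$$
Use coordinates centred at a star centre of $\Omega_-$, and put $w_\tau(x)=w(e^{-\tau}x)$ for $\tau>0$. In both problems $w_\tau\in\mathcal V$. Also $a(w_\tau,w_\tau)\le a(w,w)$, because the dimension is two and the elasticity tensor does not increase along rays. Therefore
$$-(e^{2\tau}-1)\,\omega^2\|w\|^2\ge b(w_\tau,w_\tau)-b(w,w)\ge2\operatorname{Re}(q_1,w_\tau-w)-\omega^2\|w_\tau-w\|^2 .$$
Dividing by $\tau$ and letting $\tau\to0$ gives $\omega^2\|w\|^2\le\operatorname{Re}(q_1,x\cdot\nabla w)$.

Since $a(w,w)=\omega^2\|w\|^2+\operatorname{Re}(q_1,w)$, Korn's inequality yields $\|w\|_\omega\lesssim\|q_1\|$. Adding the outer annulus by Lemma 6.2, we obtain $E\lesssim s+(Es)^{1/2}+E/\omega$. Hence $E\lesssim s$ for large $\omega$. ∎

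### 6.3 Traction-free convex polygons

The dilation argument does not apply to the traction-free problem. We show instead that a field which radiates little must be small at every corner. The field then separates into one half-plane problem for each side. We use the following theorem from [6]:

> If $k>0$ and $w\in L^2(\Lambda)$ solves $\Delta w+k^2w=0$ in an open planar sector $\Lambda$ of opening greater than $\pi$, then $w=0$. No boundary condition is assumed.

**Theorem 6.4.** *If $\Omega_-$ is a convex polygon, the traction-free problem satisfies $\mathfrak r(\omega)\lesssim\log^2\omega$.*

*Proof.* We take $\mathcal C$ to be the set of corners of the polygon. Suppose the claim is false. Then along a sequence $\omega\to\infty$ there are solutions with
$$E=1,\qquad \delta:=s^{1/2},\qquad \delta\log\omega\to0 .$$
Since $Tu=0$, Somigliana's identity gives $u=u^0+\mathrm{DL}\,\gamma u$ in $\Omega_+$, where $u^0=\Phi*q$. The free estimates give $\mathfrak f(u^0)\lesssim s$, and $m_{p,\rho}(u^0)\lesssim s$ for $1/\omega\le\rho\le14R$. By (6.1) and Proposition 4.2(a),
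$$\mathfrak f(\mathrm{DL}\,\gamma u)\lesssim\delta,\qquad m_{p,\rho}(u)\lesssim1\quad(p\in\mathcal C,\ \ 1/\omega\le\rho\le4R).\tag{6.2}$$

**Step 1: the field in cones issuing from a corner.** Let $K_p$ be the closed cone generated by $\Omega_--p$. Its opening is less than $\pi$. Let $\Lambda$ be a closed sector with apex $0$ and $\Lambda\cap K_p=\{0\}$. Put
$$\Lambda_\rho=p+\{x\in\Lambda:\rho\le|x|\le2\rho\},\qquad c_p=\omega\int_\Gamma\frac{|\gamma u(y)|}{(1+\omega|y-p|)^3}\,ds(y).$$
We claim that
$$(\omega\rho)^{-1/2}\|u\|_{\omega,\Lambda_\rho}\le C_\Lambda\big(\delta+(\omega\rho)^{-5/2}c_p\big),\qquad 1/\omega\le\rho\le7R.\tag{6.3}$$

By subdividing, we may assume that $\Lambda$ has opening less than $\pi$. Then $\Lambda-K_p$ is a closed convex cone containing no line. For $x\in p+\Lambda$ and $y\in\Gamma$, the vector $x-y$ lies in this cone, and $|x-y|\gtrsim|x-p|+|y-p|$.

Choose $\psi$ for this cone as in Lemma 6.1(b), and split $\Phi=\Phi^\psi+(\Phi-\Phi^\psi)$ in $\mathrm{DL}\,\gamma u$. By Lemma 6.1(a) and (6.2), the first part contributes $O(\delta)$ to (6.3), as does $u^0$. By Lemma 6.1(b) with $N=6$, the second part $u'$ satisfies
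$$|u'(x)|+\omega^{-1}|\nabla u'(x)|\lesssim(\omega|x-p|)^{-3}c_p\qquad\text{when }\omega|x-p|\ge1 .$$
Integration over $\Lambda_\rho$ proves (6.3).

**Step 2: the field is small at each corner.** Put $v_\omega(y)=u(p+y/\omega)$. By (6.2),
$$\|v_\omega\|^2_{H^1(|y|<r)}\lesssim r\qquad(1\le r\le4R\omega).$$
The trace inequality on the rescaled boundary then gives $\int_{|y|<r}|\gamma v_\omega|\,ds\lesssim r$ for all $r\ge1$. Hence
$$c_p=\int(1+|y|)^{-3}|\gamma v_\omega|\,ds$$
is bounded, and the part of this integral over $|y|>r$ is $O(r^{-2})$, uniformly in $\omega$.

Pass to a subsequence such that $v_\omega\rightharpoonup v$ in $H^1$ on bounded subsets of $\mathbb R^2\setminus K_p$. Then $\mathcal Lv=v$. The complement of $K_p$ has opening greater than $\pi$, so we may choose $\Lambda$ with opening greater than $\pi$. Passing to the limit in (6.3) gives
$$\|v\|_{H^1(\Lambda\cap\{r<|y|<2r\})}\lesssim r^{-2}\qquad(r\ge1).$$
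Thus $\operatorname{div}v$ and $\operatorname{curl}v$ are square integrable solutions of Helmholtz equations in $\Lambda$. By [6], both vanish there. Hence $v=\mathcal Lv=0$ in $\Lambda$, and $v=0$ everywhere by analyticity.

The rescaled sources have $L^2$ norm $\|q\|/\omega\to0$. Rellich's compactness theorem and Caccioppoli's inequality for the traction-free problem now give $v_\omega\to0$ strongly in $H^1$ on bounded sets. With the uniform bound on the tails, we conclude that
$$c_p\to0,\qquad m_{p,2/\omega}(u)\to0\qquad\text{for every }p\in\mathcal C.\tag{6.4}$$

**Step 3: separation of the sides.** Let $\Gamma_i$ be the sides, in cyclic order, with normals $n_i$. Let $H_i\subset\Omega_+$ be the open half-plane whose boundary contains $\Gamma_i$. Consecutive normals make an angle less than $\pi$. So there is a smooth nonnegative partition of unity $(\psi_i)$ on $S^1$ with $\psi_i=1$ near $n_i$, and with $\psi_i$ supported in the part of the arc from $n_{i-1}$ through $n_i$ to $n_{i+1}$ where $\theta\cdot n_i>0$.

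Put $\vartheta_i(x)=\psi_i(\nabla\operatorname{dist}(x,\Omega_-))$. These functions form a partition of unity on $\Omega_+$, and $\vartheta_i$ is supported in $H_i$. Its gradient is supported in the normal cones at the two endpoints $p$ of $\Gamma_i$, where it is $O(|x-p|^{-1})$. The normal cone at $p$ is an admissible $\Lambda$ in (6.3).

Let $\zeta$ be a cutoff that vanishes on the discs $B(p,1/\omega)$ and outside $6B_*$, and equals $1$ on $5B_*\setminus\bigcup_pB(p,2/\omega)$. We take its gradient to be $O(\omega)$ on the small discs and $O(1)$ elsewhere. Put $w_i=\vartheta_i\zeta u$. For $v\in H^1(H_i)$, the zero extension of $\vartheta_i\zeta v$ belongs to $H^1(\Omega_+)$. Therefore
$$b(w_i,v)=(q,\vartheta_i\zeta v)+\big[a(\vartheta_i\zeta u,v)-a(u,\vartheta_i\zeta v)\big].$$
The integrand of the bracket is bounded by $C|\nabla(\vartheta_i\zeta)|\,(|u||\nabla v|+|\nabla u||v|)$.

Split that integral among the two small discs, the $O(\log\omega)$ dyadic pieces $\Lambda_\rho$ of the two normal cones, and the outer annulus. This writes $b(w_i,\cdot)=\sum_kF_k$ with
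$$|F_k(v)|\le\alpha_k\,m_{p_k,r_k}(v),$$
where each $p_k$ is an endpoint of $\Gamma_i$ and $r_k\ge1/\omega$. By (6.3), (6.4) and Lemma 6.2,
$$\sum_k\alpha_k\lesssim\delta\log\omega+\omega^{-1}+\sum_{p\in\mathcal C}\big(c_p+m_{p,2/\omega}(u)\big)\longrightarrow0 .$$

Now apply Lemma 4.1 for the traction-free half-plane $H_i$ to each term on the right of
$$a(w_i,v)-(\omega^2+i\eta)(w_i,v)=\sum_kF_k(v)-i\eta(w_i,v),$$
with $\rho'=7R$, and let $\eta\to0$ at fixed $\omega$. The last term disappears because $w_i$ has bounded support. We obtain
$$\omega^{-1/2}\|w_i\|_\omega\lesssim\sum_k\alpha_k\longrightarrow0 .$$
Finally, $\sum_iw_i=\zeta u$, and the regions of $6B_*$ where $\zeta\ne1$ are controlled by (6.4) and Lemma 6.2. Hence $E\to0$, which contradicts $E=1$. ∎

Combining these estimates with Section 5 gives bounds with no hypothesis on the resolvent.

**Corollary 6.5.** *For all $\omega\ge3$, the CFIER (3.5) satisfies the following bounds in the norm (3.6).*

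| Scatterer | $\operatorname{cond}\mathcal A$ |
|---|---|
| rigid, star-shaped | $O(\log^2\omega)$ |
| penetrable, star-shaped, with $\mu_-\ge\mu_+$ and $\lambda_-+\mu_-\ge\lambda_++\mu_+$ | $O(\log^2\omega)$ |
| traction-free convex polygon | $O(\log^4\omega)$ |

*For arbitrary data, conjugate gradients for (5.3) reach relative residual $\delta$ in a number of steps bounded by the same expressions times $\log(2/\delta)$.*

## 7. Conclusions

Grading the complex shift towards the corners gives regularized integral equations whose condition numbers are bounded by the normalized resolvent norm times $C\log^2\omega$. One construction and one proof cover rigid, traction-free and penetrable bodies. The traction-free result also shows that convex polygons do not share the strong Rayleigh trapping of smooth bodies.

The iteration bounds concern the continuous equations and conjugate gradients on the normal equations. We have not analysed GMRES or a particular discretization, and we do not claim that the powers of the logarithm are optimal. Sides of variable curvature and three-dimensional polyhedra are not covered.

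## Appendix. Proof of Lemma 4.1

**The model.** Put $p=0$ and rotate so that, near $0$, $\Omega_+=\{x_2>\varphi(x_1)\}$ with $\varphi$ smooth up to $0$ from each side. Let $\varphi_0$ be the piecewise linear function given by the two tangents at $0$. Take a cutoff $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and let $\Gamma_p$ be the graph of
$$\tilde\varphi=\varphi_0+\zeta(x_1/\delta_0)(\varphi-\varphi_0).$$
Then $|(x_1\partial_1)^k(\tilde\varphi'-\varphi_0')|\lesssim\delta_0$ for $k\le3$. A straight line is the case $\tilde\varphi=0$.

Use the area-preserving coordinates $y=(x_1,x_2-\tilde\varphi(x_1))$, keeping Cartesian components. Discs in the two coordinate systems are comparable. The space $\mathcal V$ is invariant under the unitary dilations $U_tv(y)=e^tv(e^ty)$, whose generator is $Z=1+y\cdot\nabla$. We have
$$a(u,v)=\int C(y)\nabla u:\nabla\bar v,\qquad a(U_tu,U_tv)=e^{2t}\int C(e^{-t}y)\nabla u:\nabla\bar v .$$
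Here $C=C_0+C_1$, where $C_0$ is the dilation invariant coefficient of the straight wedge and $|(y\cdot\nabla)^kC_1|\lesssim\delta_0$ for $k\le3$. The dilated form is thus $C^2$ in $t$. Let $a'$ and $a''$ be its derivatives at $t=0$.

On the straight wedge, Korn's inequality holds without a zeroth order term, by scaling. Also $a'(u,u)=2a(u,u)+O(\delta_0)\|\nabla u\|^2$. So for a small fixed $\delta_0$,
$$\|\nabla u\|^2\lesssim a(u,u)\le a'(u,u),\qquad |a'(u,v)|+|a''(u,v)|\lesssim\|\nabla u\|\|\nabla v\|.\tag{A.1}$$

**Reduction to square integrable sources.** Let $H$ be the self-adjoint operator of $a$ on $\mathcal V$. Put $G=(H-z)^{-1}$ and $S=(H+\omega^2)^{-1}$. By duality, it suffices to prove $|F_2(GF_1)|\lesssim1$ whenever
$$|F_i(v)|\le m_{0,r_i}(v),\qquad N_i:=\omega r_i\ge1\qquad(i=1,2).$$

Test the equation for $SF_i$ with $\vartheta^2SF_i$, where $\vartheta$ is a bounded truncation of $1+|y|/(Kr_i)$. Since $|\nabla\vartheta|\le\omega/K$,
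$$\operatorname{Re}a(w,\vartheta^2w)\ge a(\vartheta w,\vartheta w)-CK^{-2}\omega^2\|w\|^2 .$$
For a large fixed $K$ this gives $\|\vartheta SF_i\|_\omega\lesssim N_i^{-1/2}$, uniformly in the truncation. Hence $w_i=\omega^2SF_i$ lies in the domain of $Z$, and
$$\|w_i\|\lesssim\omega N_i^{-1/2},\qquad\|Zw_i\|\lesssim\omega N_i^{1/2}.\tag{A.2}$$

In the identity
$$G=S+(z+\omega^2)S^2+(z+\omega^2)^2SGS,$$
the first two terms contribute $O((N_1N_2)^{-1/2})$ to $F_2(GF_1)$. It remains to prove that
$$|(Gw_1,w_2)|\lesssim1.\tag{A.3}$$

**The differential inequality.** For $0\le\tau\le1$ put $b_\tau=a-z(\cdot,\cdot)-i\tau a'$. By (A.1),
$$-\operatorname{Im}b_\tau(v,v)\ge\tau\,a(v,v)+\eta\|v\|^2,\qquad \operatorname{Re}b_\tau(v,v)=a(v,v)-\omega^2\|v\|^2 .$$
It follows that $b_\tau$ has an inverse $G_\tau$, smooth in $\tau$, with $G_0=G$. It also follows that $\tau\|v\|_\omega^2\lesssim|b_\tau(v,v)|$.

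Put $u_i=G_\tau w_i$, $u_i^*=G_\tau^*w_i$ and $f_{il}(\tau)=(G_\tau w_i,w_l)$. Then
$$\|u_i\|_\omega+\|u_i^*\|_\omega\lesssim(|f_{ii}|/\tau)^{1/2}.\tag{A.4}$$
Since $f_{il}=(u_i,w_l)$ and $f_{li}=(w_l,u_i^*)$, estimates (A.2) and (A.4) give
$$|f_{il}|+|f_{li}|\lesssim\Big(\frac{|f_{ii}|}{\tau N_l}\Big)^{1/2}.\tag{A.5}$$

Differentiation in $\tau$ gives $|f_{il}'|=|a'(u_i,u_l^*)|$. On the other hand, $U_t^{-1}G_\tau U_t$ is the inverse of the form $b_\tau(U_t\cdot,U_t\cdot)$. Differentiating $(G_\tau U_tw_i,U_tw_l)$ at $t=0$ therefore gives
$$(Zw_i,u_l^*)+(u_i,Zw_l)=-(a'-\mathrm i\tau a'')(u_i,u_l^*).$$
Combining these two identities with (A.1), (A.2) and (A.4), we obtain
$$|f_{il}'|\lesssim\Big(\frac{N_i|f_{ll}|}\tau\Big)^{1/2}+\Big(\frac{N_l|f_{ii}|}\tau\Big)^{1/2}+|f_{ii}f_{ll}|^{1/2}.\tag{A.6}$$

First take $l=i$. By (A.5), $|f_{ii}(1/N_i)|\lesssim1$. By (A.6),
$$|f_{ii}'|\lesssim(N_i/\tau)^{1/2}(1+|f_{ii}|).$$
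The integral of $(N_i/\tau)^{1/2}$ over $(0,1/N_i)$ equals $2$. Gronwall's lemma thus gives $|f_{ii}|\lesssim1$ on $[0,1/N_i]$.

Now let $N=\max(N_1,N_2)$. By (A.5), with $l$ the index of the maximum, $|f_{12}(1/N)|\lesssim1$. By (A.6), $|f_{12}'|\lesssim(N/\tau)^{1/2}$ on $(0,1/N]$. Integration gives $|f_{12}(0)|\lesssim1$, which is (A.3). No constant depends on $\eta$, $\omega$, $r_1$ or $r_2$. ∎
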